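\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the sharp tail bounds for critical percolation on random $d$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $d\ge3$, and retain each edge of a uniformly random $d$-regular graph on $n$ vertices with probability $(1+\lambda n^{-1/3})/(d-1)$. De Ambroggio and Roberts determined, up to constant factors, the probability that the largest component, or the component of a given vertex, has more than $An^{2/3}$ vertices. We give a short and elementary proof of their theorem, valid in a somewhat larger range of $A$ and $\lambda$. It needs no Brownian approximation, no change of measure and no second moment estimate for large components.

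\medskip
\noindent\textbf{Keywords}: Random regular graph, critical percolation, largest component, cycle lemma, reverse martingale
\end{abstract}

\section{Introduction}

Fix an integer $d\ge3$, and let $n\to\infty$ through values for which $dn$ is even. Choose a simple $d$-regular graph on $[n]=\{1,\dots,n\}$ uniformly at random and retain each of its edges independently with probability $p$. Call the result $\G(n,d,p)$. We write $\CC(v)$ for the component of the vertex $v$, $\CC_{\max}$ for a largest component, and $V_n$ for a uniform vertex independent of the graph.

A giant component appears as $p$ crosses $1/(d-1)$; see \cite{ABS}. For $p=(1+\lambda n^{-1/3})/(d-1)$ with $\lambda$ fixed, Nachmias and Peres \cite{NP} showed that $|\CC_{\max}|$ has order $n^{2/3}$ and exceeds $An^{2/3}$ with probability at most $CA^{-1}e^{-cA^3}$. De Ambroggio and Roberts \cite{DR} then found the true order of this probability. Our purpose is to give a short proof of their result, in the following form.

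\begin{thm}\label{main}
For each $d\ge3$ there are constants $A_0,c_1,c_2\in(0,\infty)$, depending only on $d$, with the following property. Let $A=A(n)$ and $\lambda=\lambda(n)$ satisfy $A_0\le A=o(n^{1/21})$ and $|\lambda|\le A(1-2/d)/4$, and let $p=(1+\lambda n^{-1/3})/(d-1)$. Then, for all large $n$,
\[
\frac{c_1}{A^{1/2}n^{1/3}}e^{-G}\le \P(|\CC(V_n)|>An^{2/3})\le\frac{c_2}{A^{1/2}n^{1/3}}e^{-G}
\]
and
\[
\frac{c_1}{A^{3/2}}e^{-G}\le \P(|\CC_{\max}|>An^{2/3})\le\frac{c_2}{A^{3/2}}e^{-G},
\]
where
\[
G=G_\lambda(A,d)=\frac{A^3(d-1)(d-2)}{8d^2}-\frac{\lambda A^2(d-1)}{2d}+\frac{\lambda^2A(d-1)}{2(d-2)}.
\]
\end{thm}

This contains \cite[Theorem 1.1]{DR}, which assumes $A=o(n^{1/30})$ and $|\lambda|\le A(1-2/d)/(3(d-1))$.\footnote{We refer throughout to the arXiv version of \cite{DR}. Its abstract prints a different coefficient of $\lambda A^2$; the coefficient above is the one in its Theorem 1.1.}

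Three things make the proof short. First, we prove the lower bound directly for $\CC_{\max}$, and the bound for $\CC(V_n)$ follows in one line. The argument in \cite{DR} goes the other way, which requires both a second moment calculation and a fine analysis of the first steps of the exploration. Second, we drive the exploration by coin tosses that are independent of the underlying regular graph. One concentration lemma then serves for both bounds, and conditioning on simplicity leaves the law of the coins unchanged. Third, we keep the exploration alive by conditioning on the endpoint of a random walk and applying Kolmogorov's maximal inequality. This replaces the changes of measure, the estimates for conditioned walks and the Koml\'os--Major--Tusn\'ady coupling used in \cite{DR}.

Beyond textbook facts, we quote only the basic properties of the configuration model and Freedman's martingale inequality.

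\subsection{Related work}

For the Erd\H{o}s--R\'enyi graph, the corresponding asymptotics are due to Pittel \cite{Pittel} and Roberts \cite{Roberts}. De Ambroggio and Roberts \cite{DRER} recovered them up to constants by a probabilistic method, which they adapted to regular graphs in \cite{DR}. De Ambroggio \cite{D1,D2} gave short proofs of polynomial tail bounds in several critical models, including this one. We know of no earlier proof of the matching bounds other than that of \cite{DR}.

Several of our ingredients come from earlier work. The exploration is a variant of the one in \cite{NP}. The comparison with a two-valued random walk and a parabola, and the use of a ballot inequality for the upper bound, are taken from \cite{DRER,DR}. Locating a large component through a long excursion of a walk is a standard device; see \cite{Aldous,NP}, and \cite{KS} for an exploration fed with independent bits. The cycle lemma goes back to Dvoretzky and Motzkin \cite{DM}, the telescoping binomial sum in Section \ref{UB} to de Moivre (see \cite{DZ}), and the martingale in Section \ref{bridgesec} is the classical one for sampling without replacement (see \cite{Serfling}).

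\subsection{Open problems}

We do not address the two questions posed in \cite{DR}, which ask for the exact constants and for an extension to growing $d$. The exponent $1/21$ is needed only to make the error probability in Lemma \ref{conc} negligible, and all our other estimates hold for $A=o(n^{1/12})$. It is natural to ask whether Theorem \ref{main} holds in that range.

\subsection{General notation}

The constants implicit in $O(\cdot)$ and $\asymp$, and the positive constant $c$, depend only on $d$ unless we say otherwise. We write $x\ll y$ for $x=o(y)$, and always take $n$ to be large. Set
\[
k=An^{2/3},\qquad T=(d-1)k,\qquad h=\frac nT,\qquad \mu=(d-1)p-1=\lambda n^{-1/3},
\]
and
\[
f(t)=\frac{\kappa t^2}{n},\qquad\text{where}\quad \kappa=\frac{d-2}{2d(d-1)}.
\]
Here $T$ is roughly the time needed to explore $k$ vertices, and $h$ is the error that we can tolerate in the height of the exploration. The ratio $T/h^2=(d-1)^3A^3$ can be made as large as we like by the choice of $A_0$. The assumptions on $A$ give $n^{2/7}\ll h\le n^{1/3}$, and therefore
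\begin{equation}\label{scales}
h\le T/h=n/h^2\ll \sqrt n\ll h^2\le T\ll n.
\end{equation}
Since $f(T)=\kappa T/h$, the assumption on $\lambda$ and the definition of $G$ can be rewritten as
\begin{equation}\label{muG}
|\mu|\le\frac{\kappa}{2h}=\frac{f(T)}{2T}\qquad\text{and}\qquad G=\frac{(f(T)-\mu T)^2}{2(d-2)T}.
\end{equation}
In particular $G=O(A^3)=o(n^{1/7})$. Finally, put
\[
Q=T^{-1/2}e^{-G}.
\]
By symmetry $|\CC(V_n)|$ has the same law as $|\CC(1)|$, so Theorem \ref{main} says that
\[
\P(|\CC(1)|>k)\asymp Q\qquad\text{and}\qquad \P(|\CC_{\max}|>k)\asymp hQ.
\]

\subsection{The configuration model}

Give each vertex $d$ \emph{stubs}, take a uniform perfect matching of the $dn$ stubs, and regard each matched pair as an edge. The resulting multigraph is simple with probability tending to $e^{-(d^2-1)/4}>0$, and given that it is simple it is a uniform $d$-regular graph \cite{Bollobas}. Let $\P'$ be the law of the matching together with independent $p$-percolation on its edges. Let $\P$ be $\P'$ conditioned on simplicity, so that under $\P$ the retained edges form $\G(n,d,p)$. Uniformly over all events $B$,
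\begin{equation}\label{transfer}
\P(B)=O(\P'(B)).
\end{equation}

\subsection{Structure of the paper}

Section \ref{expl} sets up the exploration and states two estimates that are used for both bounds. Section \ref{UB} contains the upper bounds, followed by the proofs of those estimates. Section \ref{LB} contains the lower bounds.

\section{The exploration process}\label{expl}

We reveal one edge at each step $t=1,\dots,\lfloor 2T\rfloor$. A stub is \emph{free} until its edge has been revealed. Some vertices will be declared \emph{reached}; initially none is. A free stub at a reached vertex is \emph{active}. A vertex is \emph{fresh} if it is unreached and all its stubs are free. Step $t$ has three parts.
\begin{itemize}
\item[(a)] If no stub is active, declare the fresh vertex with the smallest label to be reached. We call it a \emph{root}, and say that a new \emph{phase} begins.
\item[(b)] Let $e_t$ be the first active stub, in some fixed order. Reveal its partner $e_t'$. Set $\xi_t=1$ if the edge $e_te_t'$ is retained, and $\xi_t=0$ otherwise.
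\item[(c)] If $\xi_t=1$, declare the vertex of $e_t'$ reached, if it is not so already.
\end{itemize}
Each step uses up at most two fresh vertices, so (a) is always possible. The first root is vertex $1$. Let $\F_t$ be the $\sigma$-algebra generated by the first $t$ steps. Under $\P'$, given $\F_{t-1}$, the stub $e_t'$ is uniform among the $dn-2t+1$ free stubs other than $e_t$, and $\xi_t$ is independent of it.

Given the entire matching, each step examines a new edge, chosen as a function of the earlier $\xi_i$. So the $\xi_t$ are independent Bernoulli$(p)$ variables, independent of the matching. Consequently
\[
S_t=\sum_{i=1}^t\big((d-1)\xi_i-1\big)
\]
\emph{is a random walk with i.i.d.\ steps of mean $\mu$, under $\P$ as well as under $\P'$.}

Parts (b) and (c) of step $t$ change the number of active stubs by $(d-1)\xi_t-1-\ell_t$, where the \emph{loss} $\ell_t\in[0,d]$ is given by
\begin{equation}\label{loss}
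\ell_t=\begin{cases}
j\xi_t&\text{if $e_t'$ is at an unreached vertex with $j$ non-free stubs},\\
(d-1)\xi_t+1&\text{if $e_t'$ is active}.
\end{cases}
\end{equation}
(Statuses here are those just before part (b).) Let $L_t=\ell_1+\dots+\ell_t$, and let $R_t$ be the number of roots chosen in the first $t$ steps. The number of active stubs after step $t$ is then
\begin{equation}\label{Z}
Z_t=dR_t+S_t-L_t,
\end{equation}
and a phase ends at step $t$ exactly when $Z_t=0$.

\subsection{Relating the exploration process to component sizes}

\begin{lem}\label{phases}
\emph{(i)} If the first phase ends by step $N$, then $|\CC(1)|\le 1+(N+S_N)/(d-1)$.

\emph{(ii)} If some phase contains more than $T+1$ steps, then $|\CC_{\max}|>k$.
\end{lem}

\begin{proof}
(i) When the first phase ends, every edge at a reached vertex has been revealed, and both ends of every revealed retained edge are reached. So $\CC(1)$ consists of the reached vertices. These number at most $1+\xi_1+\dots+\xi_N=1+(N+S_N)/(d-1)$.

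(ii) The vertices reached during a phase are connected by retained edges. If there are $s$ of them, they span at least $s-1$ edges, so at most $ds-(s-1)$ edges meet them. Every step of the phase reveals one of these edges. Hence $(d-1)s+1>T+1$, that is, $s>k$.
\end{proof}

\subsection{Two basic estimates}

The first estimate says that the total loss follows the parabola $f$. The second identifies $Q$ as a binomial point probability. They are proved in Sections \ref{concsec} and \ref{localsec}.

\begin{lem}\label{conc}
Let $\EE$ be the event that $|S_t|\le\sqrt n$ and $|L_t-f(t)|\le h$ for all $t\le 2T$. Then $\P(\EE^c)=o(Q)$.
\end{lem}

\begin{lem}\label{local}
Fix $K>0$. Suppose that the integers $N\in[T/2,2T]$ and $s\in(d-1)\Z-N$ satisfy $|N-T|\le Kh^2$ and $|s-f(T)|\le Kh$. Then $\P(S_N=s)\asymp Q$, with constants depending only on $d$ and $K$.
\end{lem}

\subsection{Proof ideas}

If $|\CC_{\max}|>k$, then more than $k$ vertices lie in components of size greater than $k$. The expected number of such vertices is $n\P(|\CC(1)|>k)$, so
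\begin{equation}\label{markov}
\P(|\CC_{\max}|>k)\le\frac nk\,\P(|\CC(1)|>k)=(d-1)h\,\P(|\CC(1)|>k).
\end{equation}
It is therefore enough to bound $\P(|\CC(1)|>k)$ from above and $\P(|\CC_{\max}|>k)$ from below.

For $\CC(1)$ to be large, the walk must stay above $-d$ for about $T$ steps and finish above about $f(T)$. The cycle lemma shows that this has probability $O(Q)$. Conversely, for $N$ a little larger than $T$, the walk satisfies $S_N\ge f(N)$ with probability at least $chQ$. Given its endpoint, it tends to follow a straight line, and this line lies well above the parabola except near the two ends. We need no control near the ends, because it does not matter which phase is the long one.

\section{Proof of Theorem \ref{main}: upper bounds}\label{UB}

We use the following form of the cycle lemma, proved in Section \ref{cyclesec}.

\begin{lem}\label{cycle}
For positive integers $M\le 2T$ and $r$,
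\[
\P(S_t>0\ \ \forall t\in[M],\ S_M=r)\le\frac rM\,\P(S_M=r).
\]
\end{lem}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Let $N=\lfloor T-2\sqrt n\rfloor$, and suppose that $\EE$ occurs and $|\CC(1)|>k$. Then $1+(N+S_N)/(d-1)\le k$, so by Lemma \ref{phases}(i) the first phase has not ended by step $N$. By \eqref{Z}, $d+S_t>L_t\ge0$ for all $t\le N$. In particular $d+S_N>f(N)-h$.

Put $M=N+d$. With probability $p^d$ the walk begins with $d$ upward steps, which take it to height $d(d-2)\ge d$. The Markov property at time $d$ therefore gives
\begin{equation}\label{ub1}
\P(|\CC(1)|>k)\le p^{-d}\,\P(S_t>0\ \ \forall t\in[M],\ S_M\ge s)+\P(\EE^c),
\end{equation}
where $s$ is the least element of $(d-1)\Z-M$ exceeding $f(N)-h$.

By \eqref{scales}, $0\le T-M\le h^2$ and $f(T)-f(N)=O(\sqrt n/h)=o(h)$. Thus $|s-f(T)|\le2h$, and Lemma \ref{local} gives $\P(S_M=s)=O(Q)$. Since $f(T)/h=\kappa T/h^2$, taking $A_0$ large ensures that $s\ge\frac34f(T)$. Then $|\mu|M\le\frac23s$ by \eqref{muG}, so $r\le3(r-\mu M)$ for every $r\ge s$.

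Write $b(i)=\binom Mi p^i(1-p)^{M-i}$ and $j=(M+s)/(d-1)$, noting that $j\le M$. If $r=(d-1)i-M$, then $\P(S_M=r)=b(i)$ and $r-\mu M=(d-1)(i-Mp)$. We also have the identity
\[
(i-Mp)\,b(i)=(1-p)\big(i\,b(i)-(i+1)\,b(i+1)\big).
\]
Applying Lemma \ref{cycle} and telescoping, we obtain
\begin{align*}
\P(S_t>0\ \ \forall t\in[M],\ S_M\ge s)&\le\frac{3(d-1)}M\sum_{i\ge j}(i-Mp)\,b(i)\\
&=\frac{3(d-1)(1-p)j}M\,b(j)\le 3(d-1)\,\P(S_M=s)=O(Q).
\end{align*}
Now \eqref{ub1} and Lemma \ref{conc} give $\P(|\CC(1)|>k)=O(Q)$, and \eqref{markov} gives $\P(|\CC_{\max}|>k)=O(hQ)$.
\end{proof}

\subsection{Counting cyclic shifts: proof of Lemma \ref{cycle}}\label{cyclesec}

Take $M$ integers with sum $r$, extend them periodically, and let $0=s_0,s_1,s_2,\dots$ be the partial sums. Call $i\in\{0,\dots,M-1\}$ \emph{good} if $s_{i+t}>s_i$ for all $t\in[M]$. If $i<j$ are both good, then $s_i<s_j<s_{i+M}=s_i+r$. The values $s_i$ at good indices are thus distinct integers, any two of which differ by less than $r$. So at most $r$ indices are good. The law of the first $M$ steps of the walk is invariant under cyclic shifts, and averaging over the $M$ shifts proves the lemma.\qed

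\subsection{Concentration of the loss: proof of Lemma \ref{conc}}\label{concsec}

We use the following case of Freedman's inequality \cite[Theorem 1.6]{Freedman}. Let $X_1,\dots,X_m$ be adapted to $(\F_t)$ and take values in $[0,d]$. Suppose that their conditional means $\bar X_t=\E'[X_t\mid\F_{t-1}]$ satisfy $\sum_t\bar X_t\le v$ for a constant $v$, so that their conditional variances sum to at most $dv$. Then, for $x>0$,
\begin{equation}\label{freedman}
\P'\bigg(\max_{t\le m}\Big|\sum_{i=1}^t(X_i-\bar X_i)\Big|\ge x\bigg)\le2\exp\Big(-\frac{x^2}{2d(v+x)}\Big).
\end{equation}

Call step $t$ a \emph{repeat} if the vertex of $e_t'$ is not fresh just before part (b). At that moment at most $2t$ vertices are not fresh. So, given $\F_{t-1}$, a repeat has probability at most $2dt/(dn-2t+1)=O(1/h)$. By \eqref{loss}, $\ell_t=0$ unless step $t$ is a repeat.

Apply \eqref{freedman} three times, with $m=\lfloor2T\rfloor$. First take $X_t=(d-1)\xi_t$, with $v=2dT$ and $x=\sqrt n/2$. Then take $X_t$ to be the indicator of a repeat, and finally $X_t=\ell_t$, in both cases with $v=O(T/h)$ and $x=h/2$. Let $D$ be the total number of repeats. Since $|\mu|T=O(T/h)=o(\sqrt n)$, we find that
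\begin{equation}\label{three}
\max_{t\le m}|S_t|\le\sqrt n,\qquad D\le\sqrt n,\qquad \max_{t\le m}\Big|L_t-\sum_{i=1}^t\bar\ell_i\Big|\le\frac h2
\end{equation}
all hold outside an event of $\P'$-probability at most $2e^{-ch}+4e^{-ch^4/n}$. We have $h\ge h^4/n\gg n^{1/7}$, whereas $Q=\exp(-o(n^{1/7}))$. By \eqref{transfer}, the exceptional event has $\P$-probability $o(Q)$. It remains to show that \eqref{three} implies $\EE$.

Assume \eqref{three}, and consider the moment just before part (b) of step $t$. Let $W_j$ be the number of unreached vertices with exactly $j$ non-free stubs, and let $Y$ be the number of active stubs other than $e_t$. By \eqref{loss},
\begin{equation}\label{mean}
(dn-2t+1)\,\bar\ell_t=p\sum_{j=1}^{d-1}j(d-j)W_j+\big((d-1)p+1\big)Y.
\end{equation}
If the current phase began at step $i+1$, then $Y\le d+S_{t-1}-S_i=O(\sqrt n)$, because losses are non-negative. Every vertex counted by $W_j$ with $j\ge2$ has been hit by a repeat, so $\sum_{j\ge2}W_j\le D$.

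A vertex starts to be counted by $W_1$ exactly when it is hit at a step $i$ that has $\xi_i=0$ and is not a repeat. Since roots are fresh when chosen, it can stop being counted only through a repeat. Hence
\[
W_1=\sum_{i<t}(1-\xi_i)+O(D)=\frac{(d-2)(t-1)-S_{t-1}}{d-1}+O(D)=\frac{d-2}{d-1}\,t+O(\sqrt n).
\]
Substitute these estimates into \eqref{mean}, using $(d-1)p=1+O(1/h)$ and $t/n=O(1/h)$. This gives
\[
\bar\ell_t=\frac{2\kappa t}{n}+O(h^{-2}+n^{-1/2})=\frac{2\kappa t}{n}+O(n^{-1/2}).
\]
Summing, $\sum_{i\le t}\bar\ell_i=f(t)+O(T/\sqrt n)$ uniformly in $t\le m$, and $T/\sqrt n=\sqrt n/h=o(h)$. With \eqref{three}, this yields $|L_t-f(t)|\le h$ for all $t\le m$, so $\EE$ occurs.\qed

\subsection{The exponent $G$ appears: proof of Lemma \ref{local}}\label{localsec}

In this proof, constants may also depend on $K$. By \eqref{scales} and \eqref{muG},
\begin{equation}\label{dev}
s-\mu N=f(T)-\mu T+O(h)=O(T/h).
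\end{equation}
The event $S_N=s$ says that $\xi_1+\dots+\xi_N=N(p+x)$, where $x=(s-\mu N)/((d-1)N)=O(1/h)$. Since $p\to1/(d-1)\in(0,1)$, Stirling's formula gives $\P(S_N=s)\asymp N^{-1/2}e^{-NI}$, where
\[
I=(p+x)\log\frac{p+x}p+(1-p-x)\log\frac{1-p-x}{1-p}=\frac{x^2}{2p(1-p)}+O(|x|^3).
\]
Now $(d-1)^2p(1-p)=d-2+O(1/h)$, and $T/h^3=o(1)$ by \eqref{scales}. So
\[
NI=\frac{(s-\mu N)^2}{2(d-2)N}+o(1).
\]
By \eqref{dev}, $(s-\mu N)^2=(f(T)-\mu T)^2+O(T)$, and this is $O(T^2/h^2)$. Also $1/N=1/T+O(h^2/T^2)$. Comparing with \eqref{muG}, we conclude that $NI=G+O(1)$.\qed

\section{Proof of Theorem \ref{main}: lower bounds}\label{LB}

The one further ingredient is that, whatever its endpoint, the walk is likely to stay near the chord joining its ends. This is proved in Section \ref{bridgesec}.

\begin{lem}\label{bridge}
Let $u$ and $N$ be positive integers with $2u\le N\le 2T$, and put $B_t=S_t-tS_N/N$. For every $\eps>0$,
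\[
\P\big(\exists t\in[u,N-u]:\ |B_t|\ge\eps\min\{t,N-t\}\ \big|\ S_N\big)\le\frac{(d-1)^2}{2u\eps^2}.
\]
\end{lem}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
Choose
\[
\eps=\frac\kappa{4h},\qquad u=\lceil d^2/\eps^2\rceil,\qquad N=\lceil T\rceil+2u.
\]
Then $N-T=O(h^2)$, so $N\le2T$ if $A_0$ is large, and $f(N)=f(T)+O(h)$. Let $\BB$ be the event that
\[
S_N\ge f(N)\qquad\text{and}\qquad|B_t|<\eps\min\{t,N-t\}\ \ \forall t\in[u,N-u].
\]
The interval $[f(N),f(N)+h]$ contains at least $\lfloor h/(d-1)\rfloor$ points of $(d-1)\Z-N$, and Lemma \ref{local} applies to each of them with $K$ depending only on $d$. Together with Lemma \ref{bridge}, this gives
\begin{equation}\label{PB}
\P(\BB)\ge\tfrac12\,\P(S_N\ge f(N))\ge chQ.
\end{equation}

Suppose that both $\BB$ and $\EE$ occur, and let $u\le t\le N-u$. The height of the chord above the parabola is
\[
\frac tNS_N-f(t)\ge\frac{\kappa t(N-t)}n\ge\frac{\kappa T}{2n}\min\{t,N-t\}=2\eps\min\{t,N-t\}.
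\]
Hence $S_t-f(t)>\eps u\ge d^2/\eps\ge h$, and \eqref{Z} gives
\[
Z_t\ge S_t-L_t\ge S_t-f(t)-h>0.
\]
So no phase ends at any of the steps $u,\dots,N-u$, and the $\lceil T\rceil+2$ steps $u,\dots,N-u+1$ all belong to one phase. By Lemma \ref{phases}(ii), $|\CC_{\max}|>k$.

It follows from \eqref{PB} and Lemma \ref{conc} that
\[
\P(|\CC_{\max}|>k)\ge\P(\BB)-\P(\EE^c)\ge \tfrac12chQ.
\]
By \eqref{markov}, $\P(|\CC(1)|>k)\ge cQ/(2(d-1))$. This completes the proof of Theorem \ref{main}.
\end{proof}

\subsection{Staying close to the chord: proof of Lemma \ref{bridge}}\label{bridgesec}

Given $S_t,S_{t+1},\dots,S_N$, the first $t$ steps of the walk are exchangeable, so the conditional mean of $S_{t-1}$ is $(t-1)S_t/t$. Thus, given $S_N$, the process $B_t/t=S_t/t-S_N/N$ is a martingale started from $0$ as $t$ runs from $N$ down to $u$. Given $S_N$, the sum $\xi_1+\dots+\xi_u$ is hypergeometric and has variance at most $u/4$. Kolmogorov's maximal inequality for martingales therefore gives
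\[
\P\Big(\max_{u\le t\le N}\frac{|B_t|}t\ge\eps\ \Big|\ S_N\Big)\le\frac{\E[B_u^2\mid S_N]}{u^2\eps^2}\le\frac{(d-1)^2}{4u\eps^2}.
\]
Reversing the order of the $N$ steps preserves their conditional law and turns $B_t$ into $-B_{N-t}$. So the same bound holds for the maximum of $|B_t|/(N-t)$ over $0\le t\le N-u$. Adding the two bounds proves the lemma.\qed

\end{document}
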